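\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf A short proof of the parameterized discrete uniformization theorem for polyhedral surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Xu's parameterized discrete uniformization theorem: if $\alpha\chi(S)\le 0$, every discrete conformal class of piecewise linear metrics on a closed surface $S$ contains a metric of constant $\alpha$-curvature. The proof rests on one estimate: the cone angle at a vertex where the conformal factor $w$ is largest is at most a constant times $\min w/\max w$. The uniformization theorem of Gu-Luo-Sun-Wu is not assumed and follows from the same argument. Akiyoshi's finiteness theorem is not needed. We also give short proofs of the global rigidity of $\alpha$-curvature and of the exponential convergence of the $\alpha$-Yamabe and $\alpha$-Calabi flows with surgery.
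\end{abstract}

\section{Introduction}\label{sec:intro}

Vertex scaling, due to Ro\v{c}ek-Williams \cite{RW} and Luo \cite{Luo}, is a discrete analogue of a conformal change of metric. Luo found its variational principle. Bobenko-Pinkall-Springborn \cite{BPS} established its global rigidity and connected it with Penner's decorated hyperbolic surfaces \cite{Penner}. By keeping the triangulation Delaunay, Gu-Luo-Sun-Wu \cite{GLSW} obtained a uniformization theorem for the angle defect. Xu \cite{Xu} extended it to a family of curvatures with a real parameter $\alpha$, which Ge-Xu \cite{GX} had studied for circle packings. The purpose of this paper is to prove Xu's results more simply.

Let $S$ be a closed connected surface, not necessarily orientable, and write $\chi=\chi(S)$. Let $V\subset S$ consist of $N\ge1$ points. A PL metric on $(S,V)$ is a flat metric with cone points in $V$, taken up to isometries isotopic to the identity relative to $V$. Its curvature at $i\in V$ is $K_i=2\pi-\Theta_i$, where $\Theta_i>0$ is the cone angle. The Gauss-Bonnet formula gives
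\begin{equation}\label{GB}
\sum_{i\in V}K_i=2\pi\chi,\qquad\text{and hence}\qquad \chi<N.
\end{equation}
Triangulations have vertex set $V$, are taken up to isotopy, and may have loops and multiple edges. Suppose a PL metric is glued from Euclidean triangles according to a triangulation $\T$. Its \emph{vertex scaling} by $u\in\R^V$ multiplies the length of each edge $\{ij\}$ by $w_iw_j$, where $w_i=e^{u_i}$. We call $u$, and also $w$, the conformal factor. It is \emph{admissible} if the new lengths satisfy the strict triangle inequalities.

\begin{definition}[\cite{Xu}]
For $\alpha\in\R$, the $\alpha$-curvature of the metric with conformal factor $u$ is $R_{\alpha,i}=K_i\,e^{-\alpha u_i}$.
\end{definition}

On a fixed triangulation, this curvature is globally rigid.

\begin{theorem}[\cite{Xu}]\label{thm:rigidity}
Fix a PL metric on $(S,V,\T)$, and let $\overline R\in\R^V$ satisfy $\alpha\overline R\le0$. Then two admissible conformal factors $u,u'$ with $\alpha$-curvature $\overline R$ differ by a constant. They are equal if $\alpha\overline R\not\equiv0$.
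\end{theorem}

For existence, the triangulation has to vary. A triangulation by Euclidean triangles is \emph{Delaunay} if the two angles $\theta_e,\theta_e'$ opposite each edge $e$ have sum at most $\pi$. The \emph{discrete conformal class} $\D(d_0)$ of \cite{GLSW} consists of the PL metrics reached from $d_0$ in finitely many steps, where a step is a vertex scaling on a triangulation that is Delaunay both before and after the scaling. The conformal factor of $d\in\D(d_0)$ is the sum of the factors $u$ of these steps. It is well defined and identifies $\D(d_0)$ with $\R^V$; see Proposition \ref{prop:class}. The main theorem is the following.

\begin{theorem}[\cite{Xu}]\label{thm:main}
Let $d_0$ be a PL metric on $(S,V)$ and let $\alpha\chi\le0$. Then $\D(d_0)$ contains a metric of constant $\alpha$-curvature, which is unique up to scaling.
\end{theorem}

This metric can be found by curvature flows. For a metric in $\D(d_0)$ put
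\[
R_{\alpha,av}=\frac{2\pi\chi}{\sum_k e^{\alpha u_k}},\qquad
(\Delta_\alpha g)_i=e^{-\alpha u_i}\sum_{e=\{ij\}}(\cot\theta_e+\cot\theta'_e)(g_j-g_i),
\]
where $e$ runs over the edges at $i$ of a Delaunay triangulation of that metric.

\begin{definition}[\cite{Xu}]
The $\alpha$-Yamabe flow with surgery and the $\alpha$-Calabi flow with surgery are, respectively, the equations
\[
\frac{du_i}{dt}=R_{\alpha,av}-R_{\alpha,i}
\qquad\text{and}\qquad
\frac{du_i}{dt}=(\Delta_\alpha R_\alpha)_i
\]
on $\R^V\cong\D(d_0)$, with $u(0)=0$. Surgery refers to the changes of the Delaunay triangulation along the solution.
\end{definition}

\begin{theorem}[\cite{Xu}]\label{thm:flow}
Let $d_0$ be a PL metric on $(S,V)$ and let $\alpha\chi\le0$. Then each of the two flows has a unique solution on $[0,\infty)$, and this solution converges exponentially fast to a metric of constant $\alpha$-curvature in $\D(d_0)$.
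\end{theorem}

Theorems \ref{thm:main} and \ref{thm:flow} contain the equivalence between existence and convergence that is also stated in \cite{Xu}. For $\alpha=0$, the three theorems above are due to \cite{BPS,GLSW,ZX}.

The proof of Theorem \ref{thm:main} in \cite{Xu} takes the case $\alpha=0$ from \cite{GLSW} and then applies a maximum principle to the $\alpha$-Yamabe flow. The case $\alpha=0$ depends in turn on Akiyoshi's finiteness theorem \cite{Ak} and on an analysis of degenerating sequences of metrics. Springborn's variational proof of that case \cite{Sp} also uses Akiyoshi's results. Xu-Zheng \cite{XZ1}, following Kou\v{r}imsk\'a \cite{Ko}, treat prescribed $\alpha$-curvature by constrained minimization. They use Akiyoshi's theorem and the formula for the energy in terms of the Lobachevsky function, and they quote \cite{GLSW} when $\alpha\chi=0$.

We replace all of these arguments by the inequality
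\begin{equation}\label{key}
\Theta_j\le C\,e^{-\osc u}\qquad\text{whenever } u_j=\max u.
\end{equation}
Here $\osc u=\max u-\min u$, and $C$ depends only on $d_0$. Its proof takes two paragraphs (Lemma \ref{lem:key}). Theorem \ref{thm:main} then follows, in all cases at once, by minimizing a potential over a cube. The only outside results we use are the classical facts on $\lambda$-lengths and Delaunay decompositions stated in Subsection \ref{sec:facts}, none of which concerns curvature.

The closest precedent known to us is Prosanov's work \cite{Pr} on hyperbolic cone metrics. He controls the cone angles at extreme weights and then optimizes over a large cube, and we follow this plan. We have not found the estimate (\ref{key}) in the literature. The potential we minimize is that of \cite{Luo,GLSW,Xu}, in the scale invariant form of \cite{GX}.

Section \ref{sec:fixed} treats a fixed triangulation and proves Theorem \ref{thm:rigidity}. Section \ref{sec:class} proves (\ref{key}) and deduces Theorems \ref{thm:main} and \ref{thm:flow}.

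\section{$\alpha$-curvature on triangulated surfaces}\label{sec:fixed}

\subsection{The Jacobian of the curvature}

\begin{lemma}\label{lem:Q}
Let $\theta=(\theta_1,\theta_2,\theta_3)$ be positive with sum $\pi$. Then the quadratic form $Q_\theta(\delta)=\sum_i\delta_i^2\cot\theta_i$ is positive definite on the plane $\delta_1+\delta_2+\delta_3=0$.
\end{lemma}

\begin{proof}
Put $c_i=\cot\theta_i$ and eliminate $\delta_3$. The resulting binary form has first coefficient $c_1+c_3=\sin\theta_2/(\sin\theta_1\sin\theta_3)>0$ and determinant $c_1c_2+c_2c_3+c_3c_1=1$.
\end{proof}

Differentiating the cosine law in a triangle $ijk$ under vertex scaling gives Luo's formula \cite{Luo}
\[
d\theta_i=\cot\theta_k\,(du_j-du_i)+\cot\theta_j\,(du_k-du_i).
\]
So the Jacobian $L=(\partial K_i/\partial u_j)$ is symmetric, and
\begin{equation}\label{L}
\xi^TL\xi=\sum_{e=\{ij\}}(\cot\theta_e+\cot\theta_e')(\xi_i-\xi_j)^2
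=\sum_{\triangle ijk}Q_\theta(\xi_j-\xi_k,\xi_k-\xi_i,\xi_i-\xi_j).
\end{equation}
By Lemma \ref{lem:Q} and the connectedness of $S$, the matrix $L$ is positive semi-definite with kernel $\R\one$, where $\one=(1,\dots,1)$.

\subsection{Rigidity of $\alpha$-curvature}

The admissible conformal factors need not form a convex set, which is why \cite{BPS,Xu,XZ2} extend the energy to degenerate triangles. The angles of a triangle do range over a convex set, so we interpolate the angles instead. This amounts to using the concavity in the angles on which Rivin's variational principle \cite{Rivin} rests. A related computation with the sine law appears in \cite[Section 2.1]{XZ1}.

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Put $v=u'-u$. Take a triangle with corners $1,2,3$, let $\theta,\theta'$ be its angles for $u,u'$, and put $\delta=\theta'-\theta$. In passing from $u$ to $u'$, the side opposite corner $i$ is multiplied by $e^{v_1+v_2+v_3-v_i}$. By the sine law,
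\[
\ln\sin\theta_i'-\ln\sin\theta_i=c-v_i
\]
with $c$ independent of $i$. Since $\sum_i\delta_i=0$, Lemma \ref{lem:Q} gives
\[
-\sum_{i=1}^3v_i\delta_i=\sum_{i=1}^3(\ln\sin\theta_i'-\ln\sin\theta_i)\,\delta_i
=\int_0^1Q_{\theta+t\delta}(\delta)\,dt\ge0.
\]
Equality forces $\delta=0$, hence $v_1=v_2=v_3$. Summing over all triangles, we get $\sum_{i\in V}v_i(K_i'-K_i)\ge0$, with equality only if $v$ is constant. On the other hand, the mean value theorem gives numbers $s_i$ with
\[
\sum_{i\in V}v_i(K_i'-K_i)=\sum_{i\in V}v_i\overline R_i(e^{\alpha u_i'}-e^{\alpha u_i})
=\sum_{i\in V}\alpha\overline R_i\,e^{\alpha s_i}v_i^2\le0.
\]
So $v$ is constant, and it vanishes if some $\alpha\overline R_i$ is negative.
\end{proof}

\section{$\alpha$-curvature and its flows on a discrete conformal class}\label{sec:class}

\subsection{Classical facts on Delaunay decompositions}\label{sec:facts}

Every PL metric has a Delaunay triangulation. Any two of its Delaunay triangulations are related by finitely many flips of diagonals in quadrilaterals inscribed in circles. See \cite{BS} and \cite[Section 2.2]{GLSW}.

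Next we recall Penner's construction \cite{Penner}. The \emph{$\lambda$-length} of a geodesic joining the centers of two horocycles in $\HH^2$ is $e^{s/2}$, where $s$ is the signed distance between the horocycles. Fix a Delaunay triangulation $\T_0$ of $d_0$. Replace each triangle by an ideal triangle with a horocycle at each vertex, whose $\lambda$-lengths are the Euclidean side lengths. Glue these so that the horocycles match. The result is a complete hyperbolic surface $X\cong S\setminus V$ of finite area, with a closed horocycle of some length $h_j$ around each cusp $j\in V$. The surface $X$ stays fixed from now on. Every triangulation of $(S,V)$ straightens to an ideal triangulation of $X$.

Let $P\subset\partial\HH^2$ be the set of lifts of the cusps to the universal cover. Given $u\in\R^V$, move the horocycle at each $j$ a signed distance $2u_j$ toward the cusp. For $p\in P$, let $\beta_p^u\colon\HH^2\to\R$ be the signed distance to the lifted horocycle at $p$, negative inside it. This function is $1$-Lipschitz. If $p\ne q$ lie over $i,j\in V$, the $\lambda$-length of the geodesic $pq$ is
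\begin{equation}\label{lambda}
\lambda_{pq}(u)=e^{u_i+u_j}\lambda_{pq}(0).
\end{equation}
We use the following standard properties; see \cite{Penner} or \cite[Sections 3 and 4]{Sp}.

\begin{description}
\item[(a)] In the disk model centered at any point $x\in\HH^2$,
\begin{equation}\label{chord}
\lambda_{pq}(u)=\tfrac12|p-q|\;e^{(\beta^u_p(x)+\beta^u_q(x))/2}.
\end{equation}
This is the formula $\lambda_{pq}^2=-\frac12\langle n_p,n_q\rangle$ for the null vectors $n_p=e^{\beta_p^u(x)}(1,p)$ that represent the horocycles in Minkowski space.

\item[(b)] At a corner of an ideal triangle, let $a,b$ be the $\lambda$-lengths of the adjacent sides and $c$ that of the opposite side. The horocyclic arc at this corner has length $c/(ab)$. Hence, in every triangulation,
\begin{equation}\label{horo}
\sum_{\text{corners at }j}\frac{c}{ab}=h_je^{-2u_j}.
\end{equation}
The $\lambda$-lengths of an ideal quadrilateral satisfy Ptolemy's relation.

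\item[(c)] Only finitely many of the horoballs meet a given bounded subset of $\HH^2$. Since the horocycles in $X$ are compact, it follows that only finitely many geodesics of $X$ from cusp to cusp have $\lambda(0)$ below a given bound.
\end{description}

Put $f_u(x)=\min_{p\in P}\beta_p^u(x)$. If at least three points $p$ attain this minimum, their ideal convex hull is called a \emph{$u$-cell} with center $x$. A triangulation obtained by subdividing the $u$-cells with diagonals is called \emph{$u$-Delaunay}.

\begin{theorem}[\cite{EP,Penner}; see {\cite[Section 4]{Sp}}]\label{thm:EP}
For each $u$, the $u$-cells descend to a decomposition of $X$ into finitely many ideal polygons. A triangulation is $u$-Delaunay if and only if every edge satisfies
\begin{equation}\label{del}
\frac{a^2+b^2-c^2}{abc}+\frac{a'^2+b'^2-c^2}{a'b'c}\ge0.
\end{equation}
Here $c$ is the value of $\lambda(u)$ on the edge, and $a,b$ and $a',b'$ are its values on the other sides of the two adjacent triangles.
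\end{theorem}

For nonorientable $S$, apply this to the orientation double cover. The decomposition descends, because a deck transformation that preserves a cell fixes its center and is therefore trivial.

\subsection{An estimate for the cone angles}

View each $u$-cell in the disk model centered at its center $x$. Replace it by the Euclidean polygon with vertices $\frac12e^{f_u(x)}p$, where $p$ runs over the vertices of the cell. This polygon is inscribed in a circle of diameter $e^{f_u(x)}$. By (\ref{chord}), its sides and diagonals have lengths $\lambda(u)$. The polygons therefore glue to a PL metric $d(u)$ on $(S,V)$, in which every $u$-Delaunay triangulation has edge lengths $\lambda(u)$. We write $\Theta(u)$ and $K(u)$ for the cone angles and the curvature of $d(u)$.

\begin{lemma}\label{lem:key}
There are constants $C_0,C$, depending only on $d_0$, such that the following hold for all $u\in\R^V$.
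\begin{description}
\item[(1)] Every edge of a $u$-Delaunay triangulation has $\lambda(u)\le C_0\,e^{\min u+\max u}$.
\item[(2)] If $u_j=\max u$, then $\Theta_j(u)\le C\,e^{-\osc u}$.
\end{description}
\end{lemma}

\begin{proof}
(1) For all $m,k\in V$, including $m=k$, fix a geodesic $\gamma_{mk}$ in $X$ from the cusp $m$ to the cusp $k$. It need not be simple. Let $\Lambda$ be the largest $\lambda$-length of these geodesics at $u=0$. For each $m$, the union $\bigcup_k\gamma_{mk}$ runs out every cusp, and the complement of the cusp neighborhoods is compact. So there is an $r$ such that, for each $m$, every point of $X$ is within distance $r$ of this union. Now choose $m$ with $u_m=\min u$. Given $x\in\HH^2$, take a point $y$ within distance $r$ of $x$ on a lift $pq$ of some $\gamma_{mk}$. Then
\[
f_u(x)\le\frac{\beta_p^u(x)+\beta_q^u(x)}2\le r+\frac{\beta_p^u(y)+\beta_q^u(y)}2
=r+\ln\lambda_{pq}(u)\le r+\ln\Lambda+u_m+u_k.
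\]
Hence $e^{f_u}\le C_0e^{\min u+\max u}$ everywhere, with $C_0=\Lambda e^r$. This proves (1), because each edge is a chord of a circle whose diameter is a value of $e^{f_u}$.

(2) Consider a corner at $j$ in a $u$-Delaunay triangulation. Let $\theta$ be its Euclidean angle, $a,b$ the adjacent sides and $c$ the opposite side. The cosine law gives $c^2\ge4ab\sin^2(\theta/2)$. By (1),
\[
\theta\le\pi\sin\frac\theta2\le\frac\pi2\sqrt{ab}\;\frac c{ab}
\le\frac\pi2\,C_0\,e^{\min u+\max u}\,\frac c{ab}.
\]
Summing over the corners at $j$ and using (\ref{horo}), we obtain
\[
\Theta_j(u)\le\frac\pi2\,C_0h_j\,e^{\min u+\max u-2u_j}.
\]
This gives (2) with $C=\frac\pi2C_0\max_kh_k$.
\end{proof}

\subsection{Gu-Luo-Sun-Wu's curvature map}

The next proposition, due to \cite{GLSW}, is the setting in which Theorems \ref{thm:main} and \ref{thm:flow} are stated. We include a proof, so that nothing depends on Akiyoshi's theorem even indirectly.

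\begin{proposition}\label{prop:class}
The map $u\mapsto d(u)$ is a bijection from $\R^V$ to $\D(d_0)$, and $d(u)$ has conformal factor $u$. The map $u\mapsto K(u)$ is $C^1$. Its Jacobian $L(u)$ is locally Lipschitz and is given by (\ref{L}) in any Delaunay triangulation of $d(u)$.
\end{proposition}

\begin{proof}
For Euclidean triangles, (\ref{del}) reads $\cos\theta_e+\cos\theta_e'\ge0$, that is, $\theta_e+\theta_e'\le\pi$. So $\T_0$ is $0$-Delaunay and $d(0)=d_0$. Likewise, every $u$-Delaunay triangulation is Delaunay in $d(u)$. Any other Delaunay triangulation of $d(u)$ is reached from it by flips in inscribed quadrilaterals, where both Euclidean lengths and $\lambda$-lengths obey Ptolemy's relation. It therefore has edge lengths $\lambda(u)$ too, and is $u$-Delaunay by (\ref{del}).

By (\ref{lambda}) and Theorem \ref{thm:EP}, it follows that a step with factor $v$ leads from $d(u)$ to $d(u+v)$. So each metric in $\D(d_0)$ is $d(u)$, with $u$ the sum of the factors of the steps. The lengths $\lambda(u)$ of the sides of a triangle determine $u$ at its corners, so $d(u)$ determines $u$.

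Let $U_\T$ be the set of $u$ for which $\T$ is $u$-Delaunay. These sets are closed by (\ref{del}), and they cover $\R^V$. By Lemma \ref{lem:key}(1), (\ref{lambda}) and (c), only finitely many of them meet a given bounded set. They are convex in the coordinates $y_i=e^{-2u_i}$, because each of the six terms of (\ref{del}) is a constant multiple of some $y_i$. So a straight segment in these coordinates splits into finitely many closed pieces, each contained in one $U_\T$. The pieces of the segment from $0$ to $u$ are steps leading from $d_0$ to $d(u)$. This proves the first assertion.

On $U_\T$, the map $K$ agrees with the curvature $K^\T$ computed on the fixed triangulation $\T$, which is smooth on a neighborhood of $U_\T$. The Jacobian (\ref{L}) of $K^\T$ at $u$ is the same for all $u$-Delaunay $\T$. Indeed, in an inscribed polygon every diagonal has $\cot\theta_e+\cot\theta_e'=0$, and the angle opposite a side does not depend on the choice of diagonals. Since the finitely many $U_\T$ that contain $u$ cover a neighborhood of $u$, the map $K$ is $C^1$ with this Jacobian. Splitting segments as above shows that $L$ is locally Lipschitz.
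\end{proof}

\subsection{Metrics of constant $\alpha$-curvature}

Put
\[
\mu_i(u)=\frac{e^{\alpha u_i}}{\sum_ke^{\alpha u_k}},\qquad
G_i(u)=K_i(u)-2\pi\chi\,\mu_i(u)=e^{\alpha u_i}(R_{\alpha,i}-R_{\alpha,av}).
\]
By (\ref{GB}), $\sum_iG_i=0$, and $d(u)$ has constant $\alpha$-curvature exactly when $G(u)=0$. The Jacobian of $G$ is the symmetric matrix
\begin{equation}\label{hess}
L-2\pi\alpha\chi\,(\diag\mu-\mu\mu^T).
\end{equation}
Hence $G=\nabla W$ for a $C^2$ function $W$ on $\R^V$, and $W(u+t\one)=W(u)$ for all $t$. The matrix $\diag\mu-\mu\mu^T$ is positive semi-definite by the Cauchy-Schwarz inequality. So for $\alpha\chi\le0$, the Hessian (\ref{hess}) of $W$ is positive definite on $\one^\perp$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $u_j=\max u$. Then $\mu_j\ge1/N$ if $\alpha\ge0$, and $\mu_j\le1/N$ if $\alpha\le0$. As $\alpha\chi\le0$, we always have $\chi\mu_j\le\chi/N$. Lemma \ref{lem:key}(2) gives
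\[
\frac{\partial W}{\partial u_j}=2\pi-\Theta_j-2\pi\chi\mu_j\ge2\pi\Big(1-\frac\chi N\Big)-Ce^{-\osc u}.
\]
Since $\chi<N$, we can fix $M>0$ so that the right side is positive when $\osc u=M$.

Let $u^*$ minimize $W$ on the cube $[0,M]^V$. If $\osc u^*=M$, then slightly decreasing a largest coordinate would decrease $W$ within the cube. So $\osc u^*<M$, and some translate $u^*+t\one$ is a minimizer in the interior of the cube. Therefore $G(u^*)=G(u^*+t\one)=0$.

Since $W$ is strictly convex on $\one^\perp$, its critical point is unique up to adding $t\one$, which scales the metric by $e^{2t}$.
\end{proof}

\begin{remark}
Let $K^*\in(-\infty,2\pi)^V$ have sum $2\pi\chi$. With $G=K-K^*$, the same proof gives a metric of curvature $K^*$ in $\D(d_0)$, unique up to scaling. This is the uniformization theorem of \cite{GLSW}, together with the bound $\osc u\le\ln\big(C/\min_i(2\pi-K_i^*)\big)$.
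\end{remark}

\subsection{The $\alpha$-Yamabe and $\alpha$-Calabi flows with surgery}

As in \cite{Xu}, the potential decreases along both flows. A standard inequality for convex functions then gives the rate of convergence for both at once.

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Put $\Sigma=\diag(e^{\alpha u_i})$. Then $\Delta_\alpha=-\Sigma^{-1}L$ and $R_\alpha-R_{\alpha,av}\one=\Sigma^{-1}G$. As $L\one=0$, the two flows are
\[
\dot u=-A(u)G(u),\qquad\text{with } A=\Sigma^{-1}\ \text{ or }\ A=\Sigma^{-1}L\Sigma^{-1}.
\]
The right side is locally Lipschitz, so there is a unique maximal solution. In both cases $\xi^TA\xi>0$ for nonzero $\xi\perp\one$, because the kernel $\R\Sigma\one$ of the second matrix meets $\one^\perp$ only in $0$. Since $G\perp\one$, we have $\dot W=-G^TAG\le0$.

In both cases we also have $\one^T\Sigma\dot u=0$. Thus $\sum_ie^{\alpha u_i}=N$ along the solution if $\alpha\ne0$, and $\sum_iu_i=0$ if $\alpha=0$. Either way,
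\begin{equation}\label{straddle}
\min u(t)\le0\le\max u(t).
\end{equation}

Let $u^*\in\one^\perp$ be the critical point given by Theorem \ref{thm:main}. It is the unique minimizer of the convex function $W|_{\one^\perp}$, so the set $B=\{u\in\one^\perp: W(u)\le W(0)\}$ is compact and convex. The solution stays in $B+\R\one$, where $\osc u$ is bounded. By (\ref{straddle}) it stays in a compact set, and hence exists for all $t\ge0$.

On $B$, the Hessian of $W|_{\one^\perp}$ lies between two positive multiples of the identity. So $|G|^2$ and $W-W(u^*)$ are both comparable to $|u-u^*|^2$ on $B$. By invariance, they are comparable to each other on $B+\R\one$. Compactness now gives constants $c_1,c_2>0$ with
\[
\frac d{dt}\big(W-W(u^*)\big)=-G^TAG\le-c_1|G|^2\le-2c_2\big(W-W(u^*)\big).
\]
Therefore $W-W(u^*)=O(e^{-2c_2t})$, and both $|G|$ and $|\dot u|$ are $O(e^{-c_2t})$. So $u(t)$ converges exponentially fast to a point $u_\infty$ with $G(u_\infty)=0$. For large $t$, every Delaunay triangulation of $d(u(t))$ is also Delaunay in $d(u_\infty)$, and its edge lengths converge at the same rate by (\ref{lambda}).
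\end{proof}

\end{document}
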